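# Root finding under a misspecified attachment rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider growing random trees in which a vertex of degree $k$ attracts the next vertex with a weight known only to lie in $[f(k),\,f(k)+\varepsilon g(k)]$. Within this range, the weights may depend on the vertex and on the whole past. For a general class of attachment functions, we show that the smallest confidence set for the root that is valid for all such processes has size $\exp(\Theta(\varepsilon V_n))$, up to constant factors. Here $n$ is the size of the tree and $V_n$ is essentially a partial sum of $\sum_k g(k)/f(k)^2$. For $f(k)=k^\alpha$, confidence sets of bounded size therefore survive a small additive error in the weights if and only if $\alpha>1/2$, and never survive a small multiplicative error. The lower bound comes from a perturbation that moves the root while leaving the law of the observed tree almost unchanged. The upper bound is attained by a linear time algorithm.

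## 1 Introduction

A large random tree can carry precise information about its origin. In the standard growth models, one unlabeled snapshot suffices to list a bounded number of vertices that contain the first vertex with high probability, however large the tree is. This is the basic result of network archaeology. Its proofs rely on an exact attachment rule, whereas in applications the rule is at best an approximation. We ask how large an error in the attachment rule root finding can tolerate, and what the cost is beyond that level.

### 1.1 Model definition

Fix an attachment function $f:\mathbb N\to(0,\infty)$, an error profile $g:\mathbb N\to(0,\infty)$ and $\varepsilon\in[0,1]$. The tree $\mathcal T_1$ is a single edge $v_0v_1$, and $v_0$ is called the root. The tree $\mathcal T_{n+1}$ is obtained by joining a new vertex $v_{n+1}$ to a vertex of $\mathcal T_n$. Write $d_n(v)$ for the degree of $v$ in $\mathcal T_n$.

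**Definition 1.1.** The process $(\mathcal T_n)$ is *$\varepsilon$-perturbed* if it is adapted to a filtration $(\mathcal F_n)$ and there are $\mathcal F_n$-measurable weights
$$f(d_n(v))\le w_n(v)\le f(d_n(v))+\varepsilon g(d_n(v))\tag{1.1}$$
such that
$$P(v_{n+1}\text{ attaches to }v\mid\mathcal F_n)=\frac{w_n(v)}{\sum_{u\in\mathcal T_n}w_n(u)}.$$
The process with $\varepsilon=0$ is called *exact*.

We think of the weights as chosen by an adversary. The choice $g\equiv1$ gives *additive* errors, such as hidden fitnesses that vary over time. The choice $g=f$ gives *multiplicative* errors, as in the semi-random sources of Santha and Vazirani [SV86].

### 1.2 Root finding, persistence and noise

Bubeck, Devroye and Lugosi [BDL17] found confidence sets of bounded size for uniform and linear preferential attachment. Their bounds were sharpened in [AFKLT24, CCLLR24], and Banerjee and Bhamidi [BB22] treated general $f$. Crane and Xu [CX21] built confidence sets valid for all shape-exchangeable models, a symmetry that the perturbations in (1.1) destroy.

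Degrees give a second approach. For regular $f$, the condition $\sum_k f(k)^{-2}<\infty$ decides whether the vertex of largest degree eventually stops changing [DM09, BB21]. Under this condition, the vertices of largest degree form a bounded confidence set in the exact model [BH23].

Work on robustness has concerned noise in the observation, where random edges are added to an exact tree [CX24, DLM26, BS26]. Devroye, Lugosi and Maitra [DLM26, Section 1] list misspecified models among the largely unexplored problems of the field. They do not fix a formulation, and the minimax one used here is ours. We know of no earlier bounds for it. In community detection, semi-random adversaries are known to change recovery thresholds [MPW16].

### 1.3 Our contribution

Theorem 2.2 determines the minimax size of a confidence set up to constants in the exponent, uniformly in $n$ and $\varepsilon$. This gives a necessary and sufficient condition for bounded confidence sets to exist. For additive errors of fixed size, the condition is $\sum_k f(k)^{-2}<\infty$. In the exact model this series governs only the behavior of degrees. Under misspecification it limits every algorithm.

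The lower bound follows from Theorem 2.4, in which the adversary makes the root impersonate a later vertex of an exact tree. The upper bound is Theorem 2.6. Its algorithm first selects vertices of high degree and then applies a centrality measure, an idea used in [DLM26] to remove noise edges from uniform attachment trees. The analysis there rests on exchangeability, which is not available here.

**Notation.** Put
$$\Phi(d)=\sum_{k<d}\frac1{f(k)},\qquad \kappa(t)=\max\{d:\Phi(d)\le t\},\qquad \gamma=\frac gf,$$
and
$$\Psi(t)=\int_0^t\gamma(\kappa(s))\,ds,\qquad V_n=\Psi(\log n).$$
Thus $\Psi(\Phi(d))=\sum_{k<d}g(k)/f(k)^2$.

### 1.4 Assumptions on attachment functions

**(A1)** The function $f$ is nondecreasing, $f(1)=1$, and $f(k)\le Ak$ for some constant $A\ge1$. Moreover $g(1)=1$, $g\ge1$, and $\gamma=g/f$ is nonincreasing.

**(A2)** Let $\hat\rho(s)=\sum_{j\ge1}\prod_{k\le j}\frac{f(k)}{s+f(k)}$ and $\underline\lambda=\inf\{s>0:\hat\rho(s)<\infty\}$. Then $\lim_{s\downarrow\underline\lambda}\hat\rho(s)>1$, and the solution $\lambda$ of $\hat\rho(\lambda)=1$ satisfies $\limsup_k f(k)/k<\lambda$.

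Assumption (A2) is the Malthusian condition of [BB22], and is needed only for the upper bound. The requirements on $f$ hold for $f(k)=k^\alpha$ with $0\le\alpha\le1$, and for $f(k)=(k+\beta)/(1+\beta)$ with $\beta>-1$.

By (A1), we have $1\le g\le f$, and $\Psi$ is increasing and concave with $\Psi(t)\le t$. Also $\hat\rho(1)\ge1$, so $\lambda\ge1$.

## 2 Main results

An algorithm observes $\mathcal T_n$ after a uniformly random relabeling of its vertices and returns a set of vertices. It may be randomized, and it may depend on $f,g,\varepsilon$ and $n$.

**Definition 2.1.** For $\delta\in(0,1)$, the *minimax budget* $K_n(\varepsilon,\delta)$ is the least $K$ for which some algorithm returns at most $K$ vertices and includes $v_0$ with probability at least $1-\delta$ under every $\varepsilon$-perturbed process.

### 2.1 The minimax budget

**Theorem 2.2.** *Assume (A1) and (A2). There are constants $c,C>0$ depending only on $f$, and $C_\delta$ depending only on $f$ and $\delta$, such that for all $n\ge1$ and $\varepsilon\in[0,1]$,*
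$$\frac{1-\delta}{12}\,e^{c\varepsilon V_n}\le K_n(\varepsilon,\delta)\le C_\delta\,e^{C\varepsilon V_n}.$$

The following is immediate.

**Corollary 2.3.** *For any sequence $\varepsilon_n\in[0,1]$, the budget $K_n(\varepsilon_n,\delta)$ is bounded in $n$ if and only if $\varepsilon_nV_n$ is bounded. For fixed $\varepsilon>0$, it is bounded if and only if $\sum_k g(k)/f(k)^2<\infty$.*

For $f(k)=k^\alpha$, evaluating $V_n$ gives the following picture.

| Error | Exponent | Budget for fixed $\varepsilon>0$ | Budget is bounded iff |
|---|---|---|---|
| multiplicative | $0\le\alpha\le1$ | $n^{\Theta(\varepsilon)}$ | $\varepsilon_n=O(1/\log n)$ |
| additive | $0\le\alpha<\frac12$ | $\exp\big(\Theta(\varepsilon(\log n)^{\frac{1-2\alpha}{1-\alpha}})\big)$ | $\varepsilon_n=O\big((\log n)^{-\frac{1-2\alpha}{1-\alpha}}\big)$ |
| additive | $\alpha=\frac12$ | $(\log n)^{\Theta(\varepsilon)}$ | $\varepsilon_n=O(1/\log\log n)$ |
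| additive | $\frac12<\alpha\le1$ | $O(1)$ | always |

We do not determine the best constants $c$ and $C$, or the best dependence on $\delta$.

### 2.2 Hiding the root

Let $(\mathcal T^*_n)$ be an exact process, with vertices $v_0^*,v_1^*,\dots$ in order of arrival.

**Theorem 2.4.** *Assume (A1), and let $N=\exp(\varepsilon V_n/(2000A^2))$. For all integers $1\le k\le N$ and $0\le j\le k$, there is an $\varepsilon$-perturbed process $(\mathcal T_m)$, coupled with $(\mathcal T^*_m)$, such that*
$$P\big(\text{some isomorphism }\mathcal T_n\to\mathcal T_n^*\text{ sends }v_0\text{ to }v_j^*\big)\ge1-\frac{11}N.$$
*The process remains $\varepsilon$-perturbed conditionally on $\mathcal T_k^*$.*

**Remark 2.5.** Suppose that $\varepsilon V_n\to\infty$.

(a) The observed tree is within total variation distance $11/N\to0$ of an exact one. So no goodness-of-fit test can warn that the root has been moved.

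(b) Let $S$ be any tree with $k+1$ vertices, and condition on $\mathcal T_k^*\cong S$, an event of fixed positive probability. A perturbed tree grown from one edge then becomes asymptotically indistinguishable from an exact tree grown from the seed $S$. In contrast, exact uniform and linear attachment trees remember their seeds [BEMR17, CDKM15].

### 2.3 Finding the root

Given integers $M$ and $K$, the algorithm has three steps.

1. Mark the $\min(M,n+1)$ vertices of largest degree, breaking ties arbitrarily.
2. For each vertex $v$, count the marks in each component of $\mathcal T_n\setminus\{v\}$. The *score* of $v$ is the third largest count, or zero if there are fewer than three components.
3. Return the $K$ vertices of largest score, or all vertices if $K>n$.

Each step takes time $O(n)$.

**Theorem 2.6.** *Assume (A1) and (A2). There are constants $C$ depending only on $f$, and $C_\delta,C'_\delta$ depending only on $f$ and $\delta$, such that with*
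$$M=\lceil C_\delta e^{CV_n}\rceil,\qquad K=\lceil C'_\delta M^{2\varepsilon}\rceil,$$
*the output contains $v_0$ with probability at least $1-\delta$ under every $\varepsilon$-perturbed process.*

The ranking does not depend on $\varepsilon$. Only the length of the list does.

### 2.4 Outline of proof techniques

1. In Section 3, each vertex receives its own exponential clocks. The adversary's power is then to speed up the clock of a vertex of degree $k$ by a factor of at most $1+\varepsilon\gamma(k)$.
2. Section 4 estimates how far the time needed to reach degree $d$ deviates from $\Phi(d)$. Tracking degrees through $\Phi$ is a technique of [DM09, BB21], applied to root finding in [BH23].
3. In Section 5, the adversary rebuilds the beginning of an exact tree starting from the wrong vertex. This leaves the clocks behind schedule. Delays of order $\varepsilon V_n$ can be made up along all lines of descent before the tree is observed.
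4. In Section 6, we show that the adversary can change the share of marks in a branch by a factor of at most $e^{O(\varepsilon V_n)}$. The root therefore keeps a sizable share in three branches, and few vertices can have this property.

## 3 Branching process embedding

**Lemma 3.1.**

(i) *Every $\varepsilon$-perturbed process has the same law as one whose weights are deterministic functions of the labeled tree $\mathcal T_n$.*

(ii) *Suppose a tree grows in continuous time. Suppose also that, given the past at each jump, every vertex $v$ gives birth until the next jump at a deterministic rate $r_v(t)$ in the range (1.1). Then the jump chain is $\varepsilon$-perturbed.*

*Proof.* In both cases, the conditional probability of attaching to $v$ has the form $\int w(v,z)\,\nu(dz)$, where $w(v,z)$ lies in the range (1.1) and the finite measure $\nu$ does not depend on $v$. In (i) it is $E[w_n(v)/\sum_uw_n(u)\mid\mathcal T_n]$, and the labeled tree $\mathcal T_n$ determines all earlier trees. In (ii) it is
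$$\int_0^\infty r_v(t)\exp\Big(-\int_0^t\sum_ur_u(s)\,ds\Big)dt.$$
Dividing by the total mass of $\nu$ gives weights in the range (1.1). ∎

We use the embedding of Athreya and Karlin [AK68]. Let $\mathbb U$ be the infinite tree with two adjacent ancestors $o_0,o_1$, in which each vertex $v$ has children $v1,v2,\dots$. Let $E_{v,k}$, for $v\in\mathbb U$ and $k\ge1$, be independent exponential variables of mean one. Set
$$S_v(d)=\sum_{k<d}\frac{E_{v,k}}{f(k)},\qquad S_v^\varepsilon(d)=\sum_{k<d}\frac{E_{v,k}}{f(k)+\varepsilon g(k)}.$$
Define birth times by $b(o_0)=b(o_1)=0$ and $b(vi)=b(v)+S_v(i+1)$. Let
$$Y(t)=\{v:b(v)\le t\},\qquad Z(t)=|Y(t)|,\qquad \tau_n=\inf\{t:Z(t)=n+1\}.$$
Then $(Y(\tau_n))_n$ is an exact process with root $o_0$. Note that $Z(t)=0$ for $t<0$.

A perturbed process can be built from the same variables. Take its weights as in Lemma 3.1(i). A vertex $v$ of degree $k$ gives birth when the time integral of its weight, since it reached degree $k$, equals $E_{v,k}$. By lack of memory, the jump chain of the resulting process $X(t)$ has the required law.

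The time that $v$ spends at degree $k$ lies between $E_{v,k}/(f(k)+\varepsilon g(k))$ and $E_{v,k}/f(k)$. Since $g\le f$, the time $\theta_v(d)$ at which $v$ reaches degree $d$ in $X$ satisfies
$$\frac{b(v)}{1+\varepsilon}+S_v^\varepsilon(d)\le\theta_v(d)\le b(v)+S_v(d).\tag{3.1}$$
The case $d=1$ gives
$$Y(t)\subseteq X(t)\subseteq Y((1+\varepsilon)t).\tag{3.2}$$

We need one external result.

**Theorem 3.2** ([BB22, Theorem 3.5]). *Suppose that $\inf f>0$, $f(k)=O(k)$ and (A2) holds. Let $Z'(t)$ count one ancestor and its descendants born by time $t$. Then $e^{-\lambda t}Z'(t)$ converges almost surely to a finite, strictly positive limit.*

Define $\ell(o_0)=\ell(o_1)=0$ and $\ell(vi)=\ell(v)+\Phi(i+1)$. Since $\Phi(2)=1$, the generation of $v$ is at most $\ell(v)$.

**Lemma 3.3.** *Assume (A1).*

(i) *For $y\ge0$, with probability at least $1-8e^{-y}$, we have for all $t\ge0$ and $v\in Y(t)$,*
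$$\max\big\{\log Z(t),\ \ell(v),\ \Phi(\deg_{Y(t)}v)\big\}\le7At+y.$$

(ii) *For $k\ge1$, $Ee^{\tau_k}\le k$.*

*Proof.* (i) Using $e^x\le1+2x$ on $[0,1]$ and $f(k)\le Ak$,
$$Ee^{\Phi(i+1)-7AS_v(i+1)}\le\prod_{k=1}^i\frac{f(k)+2}{f(k)+7A}\le\prod_{k=1}^i\frac{k+2}{k+7}=:a_i.$$
With $a_0=1$, we have $4a_i=(i+2)a_{i-1}-(i+3)a_i$, so $\sum_{i\ge1}a_i\le3/4$. Summing over generations,
$$E\sum_{v\in\mathbb U}e^{\ell(v)-7Ab(v)}\le2\sum_{r\ge0}(3/4)^r=8.$$
By Markov's inequality, the sum is at most $e^y$ with the stated probability. This gives the bounds on $Z(t)$ and $\ell(v)$. If $v$ has degree $d\ge2$ in $Y(t)$, its youngest child $u$ in $Y(t)$ has $\ell(u)\ge\Phi(d)$, which gives the last bound.

(ii) When there are $i$ vertices, the total birth rate is at least $i$. Hence $Ee^{\tau_k}\le\prod_{i=2}^k\frac i{i-1}=k$. ∎

## 4 Martingale estimates for degrees

Let $I=\{p,\dots,q\}$ be an interval of degrees, and suppose that
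$$\sum_{k\in I}\frac{g(k)}{f(k)^2}\le2,\qquad\sum_{k\le q}\frac{g(k)}{f(k)^2}\le Q.\tag{4.1}$$
Define
$$\xi_v^-=\min_{d\in I}\big(S_v^\varepsilon(d)-\Phi(d)\big),\qquad\xi_v^+=\max_{d\in I}\big(S_v(d+1)-\Phi(d)\big).$$
We drop the subscript $v$ when only the law matters.

Let $\psi(x)=x-\log(1+x)$, so that $0\le\psi(x)\le x^2/2$ and $0\le\psi'(x)\le x$ for $x\ge0$. Put
$$P_I=Ee^{-\lambda(S(p)-\Phi(p))}=\exp\sum_{k<p}\psi\big(\lambda/f(k)\big).$$
Since $g\ge1$, we have $1\le P_I\le e^{\lambda^2Q/2}$.

The factor $P_I$ can be large. It appears in both bounds below, and will cancel.

**Lemma 4.1.** *Let $\mu=(1+\varepsilon)\lambda$ and $C_1=4e^{3\lambda^2}$. Under (4.1),*
$$Ee^{-\mu\xi^-}\le C_1P_Ie^{4\lambda^2\varepsilon Q},\qquad E\big[e^{-\lambda\xi^+};\,\xi^+\le4\big]\ge P_I/C_1.$$

*Proof.* The sequence $R_d=\Phi(d)-S^\varepsilon(d)$ has independent increments with nonnegative means. So $e^{\mu R_d/2}$ is a submartingale, and Doob's $L^2$ inequality gives $Ee^{-\mu\xi^-}\le4Ee^{\mu R_q}$.

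Write $f,g$ for $f(k),g(k)$. The contribution of the index $k<q$ to $\log Ee^{\mu R_q}$ is
$$\frac\mu f-\log\Big(1+\frac\mu{f+\varepsilon g}\Big)\le\psi\Big(\frac\mu f\Big)+\frac{\mu\varepsilon g}{f^2}\le\psi\Big(\frac\lambda f\Big)+\frac{4\lambda^2\varepsilon g}{f^2}.$$
The last step uses $\psi'(x)\le x$, $\mu\le2\lambda$, $\lambda\ge1$ and $g\ge1$. Since $\sum_{k\in I}\psi(\lambda/f(k))\le\lambda^2$, summing over $k$ proves the first bound.

For the second, write $\xi^+=U+U'$, where
$$U=S(p)-\Phi(p),\qquad U'=\max_{d\in I}\Big(\sum_{k=p}^d\frac{E_k-1}{f(k)}+\frac1{f(d)}\Big).$$
These variables are independent. Kolmogorov's inequality and (4.1) give $P(U'\le3)\ge1/2$. Also,
$$E[e^{-\lambda U};U\le1]\ge P_I-e^{-\lambda}\ge P_I/2.$$
The expectation in question is therefore at least $e^{-3\lambda}P_I/4$. ∎

**Lemma 4.2.** *For each $v\in\mathbb U$, let $J_v\in\{0,1\}$ be a function of $b(v)$ and $(E_{v,k})_k$. Put $H=\sum_vJ_v$ and $\Lambda=\sum_vE[J_v\mid b(v)]$. For every $m>0$,*
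$$P(H\ge m,\ \Lambda\le m/4)\le e^{-m/4},\qquad P(H\le m/4,\ \Lambda\ge m)\le e^{-m/4}.$$

*Proof.* List $\mathbb U$ so that each vertex comes after its parent, and reveal the sequences $(E_{v,k})_k$ in this order. When $v$ is reached, $b(v)$ is known and the clocks of $v$ are independent of everything revealed so far.

Let $H_r$ and $\Lambda_r$ be the partial sums over the first $r$ vertices. For $s=\pm1$, the process $\exp(sH_r-(e^s-1)\Lambda_r)$ is a nonnegative supermartingale started at one. Its limit is at least $e^{m/4}$ on the first event when $s=1$, and on the second event when $s=-1$. Fatou's lemma and Markov's inequality finish the proof. ∎

## 5 Hiding the root: Proof of Theorem 2.4

Take $\mathcal T_m^*=Y(\tau_m)$, and put $L=\log N$. The adversary privately samples $Y$ up to time $\tau_k$. Let $R=Y(\tau_k)$ and $u=v_j^*$. We construct a growing subtree $\widetilde X(t)$ of $\mathbb U$ whose first vertex is $u$.

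**Step 1: Rebuilding $R$ from $u$.** For $w\in R$, let $\pi(w)$ be its parent in $\mathbb U$, with the convention $\pi(o_0)=o_1$ and $\pi(o_1)=o_0$. List the neighbors of $w$ in $R$ in the order $\pi(w),w1,w2,\dots$.

Start $\widetilde X$ from the edge with $v_0=u$ and $v_1=\pi(u)$. Once present, each $w\in R$ gives birth to its missing neighbors in $R$, in the listed order. It does so at rate $f(\text{current degree})$, using new independent clocks. Let $a(w)$ be the time at which $w$ reaches degree $\deg_Rw$. At that time we say that $w$ is *released*.

**Step 2: Catching up.** A released vertex $w$ carries a private time $s_w(t)$, with $s_w(a(w))=\tau_k$. Its *delay* is
$$\Delta_w(t)=\tau_k+t-s_w(t).$$
The private time runs at speed
$$s_w'(t)=\begin{cases}1+\varepsilon\gamma\big(\deg_{\widetilde X(t)}w\big)&\text{if }\Delta_w(t)>0,\\ 1&\text{if }\Delta_w(t)=0.\end{cases}$$
When $s_w(t)$ reaches a birth time $b(wi)>\tau_k$, the child $wi$ is added to $\widetilde X$. It inherits the private time of $w$ and follows the same rule.

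Delays are nonnegative and never increase. In particular,
$$\widetilde X(t)\subseteq Y(\tau_k+t).\tag{5.1}$$

Given $Y$ up to time $\tau_k$, the residual and future holding times of its vertices are independent exponential variables, with rate $f(d)$ at degree $d$. The process $\widetilde X$ consumes them at speeds determined by its own past. Given that past and the adversary's initial sample, every vertex of degree $d$ therefore gives birth at rate $f(d)$ or $f(d)+\varepsilon g(d)$.

By Lemma 3.1(ii), the jump chain $(\mathcal T_m)$ of $\widetilde X$ is $\varepsilon$-perturbed, also conditionally on $\mathcal T_k^*$.

**Step 3: The initial delays are small.** Let $\mathcal G$ be the event that $\tau_k\le2L$ and that the bounds of Lemma 3.3(i) hold with $y=L$. Since $k\le e^L$, Lemma 3.3 gives $P(\mathcal G^c)\le9/N$.

Fix $w\in R$ and condition on $Y$. Then $a(w)$ is a sum of independent exponential variables with means at most one. We bound its mean by following the path from the initial edge to $w$.

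- The path first takes at most $\ell(u)$ steps of the form $x\to\pi(x)$. In each of them $\pi(x)$ is the first child of $x$ in $\widetilde X$, so the mean time is $1$.
- It then takes steps $x\to xi$ along the ancestral line of $w$. The vertex $xi$ is at most the $(i+1)$-th child of $x$ in $\widetilde X$, so the mean time is at most $\Phi(i+2)\le2\Phi(i+1)$.
- Finally, $w$ needs mean time $\Phi(\deg_Rw)$ to be released.

On $\mathcal G$, the total mean is at most
$$\ell(u)+2\ell(w)+\Phi(\deg_Rw)\le4(14AL+L)\le60AL.$$
Since $(1-x/2)^{-1}\le e^x$ on $[0,1]$, we get $E[e^{a(w)/2}\mid Y]\le e^{60AL}$ on $\mathcal G$. With $h=124AL$, a union bound gives
$$P\Big(\mathcal G,\ \max_{w\in R}a(w)>h\Big)\le(k+1)e^{-2L}\le\frac2N.$$
From now on we work on $\mathcal G\cap\{\max_wa(w)\le h\}$, which has probability at least $1-11/N$.

**Step 4: All delays vanish.** For $t\ge h$ we have $7A(\tau_k+t)+L\le8At$. By (5.1),
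$$|\widetilde X(t)|\le e^{8At},\qquad\max_v\deg_{\widetilde X(t)}v\le\kappa(8At).\tag{5.2}$$
Put $t_*=(\log n)/(8A)$. Since $\log n\ge\varepsilon V_n=2000A^2L\ge16Ah$, we have $t_*\ge h$.

Fix a vertex of $\widetilde X(t_*)$. At each time $t\in[h,t_*]$, consider the last vertex on its line of descent that is already present. All of $R$ is released by time $h$, and later children inherit their delay, so the delay along this line is continuous. It is at most $h$ at time $h$. While positive, it decreases at rate at least $\varepsilon\gamma(\kappa(8At))$, by (5.2) and the monotonicity of $\gamma$. Moreover,
$$\varepsilon\int_h^{t_*}\gamma(\kappa(8At))\,dt=\frac\varepsilon{8A}\big(V_n-\Psi(8Ah)\big)\ge2h-h=h.$$
Hence every delay is zero at time $t_*$, and remains zero afterwards.

For $t\ge t_*$, each vertex of $\widetilde X(t)$ thus has all of its neighbors in $Y(\tau_k+t)$. By connectedness, $\widetilde X(t)=Y(\tau_k+t)$. By (5.2), $|\widetilde X(t_*)|\le n$, so the two trees already coincide when they reach $n+1$ vertices. Therefore $\mathcal T_n$ and $\mathcal T_n^*$ are the same subtree of $\mathbb U$, and $v_0=v_j^*$. ∎

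## 6 Finding the root: Proof of Theorem 2.6

We begin with a deterministic fact.

**Lemma 6.1.** *In a tree with $M'\ge1$ marked vertices, for every $\eta>0$, at most $1/\eta$ vertices have score at least $\eta M'$.*

*Proof.* Call an edge heavy if each of its two sides contains at least $\eta M'$ marks. An edge lying between two heavy edges is heavy, so the heavy edges form a subtree. Its leaves cut off disjoint sets with at least $\eta M'$ marks each, so it has at most $1/\eta$ leaves. A vertex with score at least $\eta M'$ has degree at least three in this subtree, and such vertices are fewer than the leaves. ∎

It remains to bound the score of the root from below. Realize the given process as the process $X$ of Section 3, and let $\sigma$ be the time at which it reaches $n+1$ vertices.

Let $\mathbb U_1,\mathbb U_2,\mathbb U_3$ be the subtrees of $\mathbb U$ descending from $o_1$ and from the first two children of $o_0$. They lie in distinct components of $\mathbb U\setminus\{o_0\}$. Put $Z_i(t)=|Y(t)\cap\mathbb U_i|$.

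**Step 1: Growth bounds.** By Theorem 3.2 and Lemma 3.3, there is $B\ge1$, depending only on $f$ and $\delta$, such that the following event $\mathcal E$ has probability at least $1-\delta/2$:
$$\begin{aligned}
Z(t)&\le Be^{\lambda t}&&\text{for all }t\in\mathbb R,\\
Z_i(t)&\ge e^{\lambda t}/B&&\text{for all }t\ge B\text{ and }i=1,2,3,\\
\Phi(\deg_{Y(t)}v)&\le7At+B&&\text{for all }t\ge0\text{ and }v\in Y(t).
\end{aligned}$$
We may assume that $n$ exceeds a constant depending on $f$ and $\delta$. For smaller $n$, a large enough $C'_\delta$ makes the algorithm return the whole tree.

On $\mathcal E$, (3.2) gives $n+1\le Be^{2\lambda\sigma}$, so $\sigma\ge B$. Using (3.2) again,
$$\frac{e^{\lambda\sigma}}B\le Z_i(\sigma)\le n+1\le Be^{(1+\varepsilon)\lambda\sigma}.\tag{6.1}$$
In particular, $\sigma\le\log(B(n+1))$. Since $X(\sigma)\subseteq Y(2\sigma)$, every degree in $\mathcal T_n$ is at most $D=\kappa(15A\log n-1)$. By concavity of $\Psi$,
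$$\sum_{k\le D}\frac{g(k)}{f(k)^2}\le\Psi(15A\log n)\le15AV_n=:Q.$$
Each term of this sum is at most one. We can therefore split $\{1,\dots,D\}$ into at most $Q+1$ deterministic intervals $I$ satisfying (4.1).

**Step 2: Counting vertices of high degree.** Let $y\ge B+4$ be a constant to be chosen, and set
$$M=\big\lceil4BC_1\exp\big(5\lambda^2Q+2\lambda(Q+y)\big)\big\rceil.$$
This has the form stated in the theorem. For each interval $I$, define $x_I$ by
$$BC_1P_I\,e^{\mu x_I+4\lambda^2\varepsilon Q}=M/4,$$
and put $m_I=e^{\lambda x_I}P_I/(BC_1)$.

Since $1\le P_I\le e^{\lambda^2Q/2}$ and $\lambda\le\mu\le2\lambda$, we have $x_I\ge Q+y$ and $e^{\lambda x_I}\le M$. Also $e^{4\lambda^2Q}\le M$. Consequently,
$$\frac{e^{Q+y}}{BC_1}\le m_I\le M,\qquad m_I=\frac{Me^{-\varepsilon\lambda x_I-4\lambda^2\varepsilon Q}}{4B^2C_1^2}\ge\frac{M^{1-2\varepsilon}}{4B^2C_1^2}.\tag{6.2}$$

With $\xi_v^\pm$ defined from $I$, consider the counts
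$$H_I=\#\Big\{v\in\mathbb U:\frac{b(v)}{1+\varepsilon}+\xi_v^-\le x_I\Big\},\qquad H_{I,i}=\#\{v\in\mathbb U_i:b(v)+\xi_v^+\le x_I\}.$$
They do not depend on the adversary. Let $\Lambda_I$ and $\Lambda_{I,i}$ be the corresponding sums of conditional probabilities in Lemma 4.2. Write $E'$ for expectation over an independent copy of $\xi^\pm$, with $Y$ held fixed. On $\mathcal E$, Lemma 4.1 gives
$$\Lambda_I=E'Z\big((1+\varepsilon)(x_I-\xi^-)\big)\le Be^{\mu x_I}Ee^{-\mu\xi^-}\le M/4.$$
Since $x_I-4\ge B$, it also gives
$$\Lambda_{I,i}=E'Z_i(x_I-\xi^+)\ge\frac{e^{\lambda x_I}}B\,E\big[e^{-\lambda\xi^+};\xi^+\le4\big]\ge m_I.$$
Consider the event that
$$H_I<M\quad\text{and}\quad H_{I,i}>m_I/4\qquad\text{for all }I\text{ and }i=1,2,3.\tag{6.3}$$
By Lemma 4.2 and (6.2), the probability that $\mathcal E$ holds and (6.3) fails is at most
$$4(Q+1)\exp\Big(-\frac{e^{Q+y}}{4BC_1}\Big).$$
Choose $y$, depending only on $f$ and $\delta$, so that this is at most $\delta/2$ for every $Q\ge0$. Then $\mathcal E$ and (6.3) hold together with probability at least $1-\delta$. We work on this event.

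**Step 3: The score of the root.** Put $\eta=M^{-2\varepsilon}/(16B^3C_1^2)$.

Suppose first that $n+1\ge M$. Let $d$ be the smallest degree of a marked vertex, and let $I$ be the interval containing $d$. At least $M$ vertices satisfy $\theta_v(d)\le\sigma$. By (3.1), each of them satisfies
$$\frac{b(v)}{1+\varepsilon}+\xi_v^-\le\sigma-\Phi(d).$$
Since $H_I<M$, this forces $\sigma-\Phi(d)>x_I$. By (3.1) again, every vertex counted by $H_{I,i}$ then satisfies
$$\theta_v(d+1)\le b(v)+\xi_v^++\Phi(d)<\sigma.$$
Such a vertex has degree larger than $d$ in $\mathcal T_n$, so it is marked. By (6.2) and (6.3), each $\mathbb U_i$ contains at least $\eta M$ marks.

Suppose next that $n+1<M$. Then all vertices are marked. By (3.2) and (6.1), the fraction of them in $\mathbb U_i$ is at least
$$B^{-2}e^{-\varepsilon\lambda\sigma}\ge B^{-2}(BM)^{-\varepsilon}\ge\eta.$$

In both cases, the score of the root is at least $\eta$ times the number of marks. By Lemma 6.1, the root is returned whenever $K\ge1/\eta=16B^3C_1^2M^{2\varepsilon}$. ∎

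## 7 The minimax budget: Proof of Theorem 2.2

The upper bound follows from Theorem 2.6.

For the lower bound, let $N$ be as in Theorem 2.4 and let $k=\lfloor N\rfloor$. Note that $k\le n$. Let the adversary choose $J$ uniformly from $\{0,\dots,k\}$ and run the process of Theorem 2.4 with $j=J$. This mixture is $\varepsilon$-perturbed. The exact process has the same law for every value of $J$, so it is independent of $J$.

Label $\mathcal T_n^*$ by an independent uniform permutation. Transfer these labels to $\mathcal T_n$ through the isomorphism of Theorem 2.4 when it exists, and through an arbitrary bijection otherwise. This gives a uniform relabeling of $\mathcal T_n$.

Consider any algorithm returning at most $K\ge1$ vertices. When the isomorphism exists, it succeeds exactly when its output on $\mathcal T_n^*$ contains $v_J^*$. That output is independent of $J$. The probability of success is therefore at most
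$$\frac{11}N+\frac K{k+1}\le\frac{12K}N.$$
Hence $K_n(\varepsilon,\delta)\ge(1-\delta)N/12$, which is the claim with $c=1/(2000A^2)$. ∎

## References

[AFKLT24] L. Addario-Berry, C. Fontaine, R. Khanfir, L.-R. Langevin and S. Têtu. Optimal root recovery for uniform attachment trees and $d$-regular growing trees. arXiv:2411.18614, 2024.

[AK68] K. B. Athreya and S. Karlin. Embedding of urn schemes into continuous time Markov branching processes and related limit theorems. *Ann. Math. Statist.* 39, 1801–1817, 1968.

[BB21] S. Banerjee and S. Bhamidi. Persistence of hubs in growing random networks. *Probab. Theory Related Fields* 180, 891–953, 2021.

[BB22] S. Banerjee and S. Bhamidi. Root finding algorithms and persistence of Jordan centrality in growing random trees. *Ann. Appl. Probab.* 32, 2180–2210, 2022.

[BDL17] S. Bubeck, L. Devroye and G. Lugosi. Finding Adam in random growing trees. *Random Structures Algorithms* 50, 158–172, 2017.

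[BEMR17] S. Bubeck, R. Eldan, E. Mossel and M. Z. Rácz. From trees to seeds: on the inference of the seed from large trees in the uniform attachment model. *Bernoulli* 23, 2887–2916, 2017.

[BH23] S. Banerjee and X. Huang. Degree centrality and root finding in growing random networks. *Electron. J. Probab.* 28, paper 42, 2023.

[BS26] S. Bhamidi and A. Sakanaveeti. Subcritical percolation and network archaeology on random recursive tree substrate networks. arXiv:2607.21428, 2026.

[CCLLR24] A. Contat, N. Curien, P. Lacroix, E. Lasalle and V. Rivoirard. Eve, Adam and the preferential attachment tree. *Probab. Theory Related Fields* 190, 2024.

[CDKM15] N. Curien, T. Duquesne, I. Kortchemski and I. Manolescu. Scaling limits and influence of the seed graph in preferential attachment trees. *J. Éc. polytech. Math.* 2, 1–34, 2015.

[CX21] H. Crane and M. Xu. Inference on the history of a randomly growing tree. *J. R. Stat. Soc. Ser. B* 83, 2021.

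[CX24] H. Crane and M. Xu. Root and community inference on the latent growth process of a network. *J. R. Stat. Soc. Ser. B* 86, 2024.

[DLM26] L. Devroye, G. Lugosi and N. Maitra. Finding Adam in noisy trees. arXiv:2607.18201, 2026.

[DM09] S. Dereich and P. Mörters. Random networks with sublinear preferential attachment: degree evolutions. *Electron. J. Probab.* 14, 1222–1267, 2009.

[MPW16] A. Moitra, W. Perry and A. S. Wein. How robust are reconstruction thresholds for community detection? *Proc. 48th ACM Symposium on Theory of Computing*, 2016.

[SV86] M. Santha and U. V. Vazirani. Generating quasi-random sequences from semi-random sources. *J. Comput. System Sci.* 33, 75–87, 1986.
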